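# The limit law and the exact minimax risk for the location of a spectral pole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the limit distribution of the Gaussian maximum likelihood estimator of the frequency of a cyclic long-memory process. The rate is $n$, and the limit is non-Gaussian and depends only on the memory parameter. The same limit is attained semiparametrically, for linear processes whose spectral density is modelled only at the pole. We also obtain the exact asymptotic minimax risk for Gaussian data, an adaptive estimator attaining it, and asymptotically exact confidence intervals of length $O_P(1/n)$.

## 1. Introduction

A stationary series has cyclic long memory if its spectral density is

$$f(\lambda)=g(\lambda)\,|2\cos\lambda-2\cos\omega|^{-2d},\qquad 0<\omega<\pi,\quad 0<d<\tfrac12. \tag{1}$$

How accurately can the frequency $\omega$ be estimated from $n$ observations, and what is the distribution of the error?

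**Known results.**

- In parametric models, Giraitis, Hidalgo and Robinson [5] proved that a Whittle estimator of $\omega$ is $n$-consistent. Its limit distribution was left open; see also [6, §1].
- Chung [4] proposed a limit law for the conditional sum of squares estimator, without an initial consistency proof; see [3]. McCoy, Olhede and Stephens [9] studied non-standard asymptotics of a demodulated Whittle-type likelihood.
- In the semiparametric model, Yajima [14] and Hidalgo and Soulier [7] obtained rates of convergence, reaching essentially the optimal rate $n$ in [7]. They gave no limit law for the estimator of $\omega$.
- Hidalgo [6] obtained a semiparametric normal limit at a slower rate. It is $n^{1-\epsilon}$ when all moments exist and $g$ is twice continuously differentiable. He also proved asymptotic normality of an estimator of $d$.
- Ayache, Fradon, Nanayakkara and Olenko [1] proved joint asymptotic normality of filter estimators of both parameters in continuous time; see [2] for discrete sampling. In terms of the length $T$ of the record used, the conditions of [1] give a rate $o(T^{2/9})$.

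**What is new.** We prove:

1. a limit law at rate $n$ and asymptotically exact confidence intervals in the semiparametric model (Theorem 2);
2. the limit law of the exact Gaussian maximum likelihood estimator in parametric models (Theorem 3);
3. the exact minimax constant, and that ignorance of $d$ and $g$ does not increase it (Theorem 4);
4. that no estimator has a fixed normal limit at rate $n$ on an interval of frequencies, and that the law proposed in [4] cannot hold for small $d$ (Theorem 5).

We do not treat $\omega\in\{0,\pi\}$, or the limit laws of the Whittle and sum of squares approximations to the likelihood.

The general scheme is that of Ibragimov and Has'minskii [8]. Using the exact likelihood of a band of transforms is in the spirit of Müller and Watson [11].

## 2. Results

Fix nondegenerate compact intervals $\Omega\subset(0,\pi)$ and $D=[d_-,d_+]\subset(0,\frac12)$, and numbers $\beta\in(0,1]$ and $L\ge1$. Fix an i.i.d. sequence $(\varepsilon_l)$ with mean $0$, variance $1$ and all moments finite. We observe $X_0,\dots,X_{n-1}$, where

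$$X_t=\sum_{l\in\mathbb Z}\mu_l\varepsilon_{t-l},\qquad \mu_l\in\mathbb R,\qquad f(\lambda)=\Big|\sum_l\mu_le^{-il\lambda}\Big|^2 .$$

Let $\mathcal F$ be the class of such processes satisfying (1) with $\omega\in\Omega$, $d\in D$ and

$$L^{-1}\le g(\omega)\le L,\qquad |g(\lambda)-g(\omega)|\le L|\lambda-\omega|^\beta\quad(0\le\lambda\le\pi).$$

### The limit experiment

Let $\mathcal B=\mathcal B_1+i\mathcal B_2$, where $\mathcal B_1,\mathcal B_2$ are independent fractional Brownian motions with Hurst index $d+\frac12$. For $u\in\mathbb R$, let $P_u$ be the law of

$$Y(t)=\int_0^te^{ius}\,d\mathcal B(s),\qquad 0\le t\le1 .$$

**Proposition 1.** *The laws $P_u$ are equivalent, and $Z(u)=dP_u/dP_0$ has a continuous positive version. Under $P_0$:*

*(a) Almost surely, $Z$ decays exponentially and has a unique maximizer.*

*(b) $\int_{-\infty}^0Z\big/\int_{\mathbb R}Z$ is uniform on $(0,1)$.*

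*(c) $\mathrm{KL}(P_u\|P_0)\le C_0d^2|u|$ for $|u|\ge2\pi$, where $C_0$ depends only on $d_+$.*

Under $P_0$, define

$$\xi_d=\arg\max_uZ(u),\qquad \zeta_d=\frac{\int uZ(u)\,du}{\int Z(u)\,du}.$$

### The estimators

Put $\lambda_j=2\pi j/n$ and $w_j=n^{-1/2}\sum_tX_te^{-it\lambda_j}$ for $j\in\mathbb Z/n\mathbb Z$. For a set $J=-J$, let $\Sigma_J[q]$ be the covariance matrix of $w_J=(w_j)_{j\in J}$ when the spectral density is $q$. Up to a constant, the exact Gaussian log-likelihood of $w_J$ is

$$\ell(q)=-\tfrac12\log\det\Sigma_J[q]-\tfrac12w_J^*\Sigma_J[q]^{-1}w_J .$$

Choose integers $m\to\infty$ with $m=O(n^{2\beta/(2\beta+1)})$. The choice $m=\lceil\log^2n\rceil$ works for every $\beta$. As in [14], let $\tilde\jmath$ maximize $|w_j|$, here over $m<j<n/2-m$. Set

$$J=\pm\{j:|j-\tilde\jmath|\le m\},\qquad \Theta=[\lambda_{\tilde\jmath-m},\lambda_{\tilde\jmath+m}],$$

$$\Pi(\theta)=\sup_{\sigma>0,\ \delta\in D}\exp\ell\big(\sigma^2|2\cos(\cdot)-2\cos\theta|^{-2\delta}\big),\qquad\theta\in\Theta. \tag{2}$$

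Let $(\hat\omega,\hat d)$ be a maximizing pair $(\theta,\delta)$. Let $\bar\omega$ be the mean, and $q_\alpha$ the $\alpha$-quantile, of the probability density proportional to $\Pi$.

**Theorem 2 (semiparametric limit law).** *For each $n$, let the sample come from a process in $\mathcal F$ with parameters $(\omega_n,d_n)$, where $d_n\to d$.*

*(a) $n(\hat\omega-\omega_n)\Rightarrow\xi_d$ and $n(\bar\omega-\omega_n)\Rightarrow\zeta_d$, with convergence of all moments.*

*(b) $P(q_{\alpha/2}\le\omega_n\le q_{1-\alpha/2})\to1-\alpha$, and this interval has length $O_P(1/n)$.*

*(c) $\sqrt m(\hat d-d_n)=O_P(1)$. If $d$ is interior to $D$ and $m=o(n^{2\beta/(2\beta+1)})$, then*

$$\big(n(\hat\omega-\omega_n),\ \sqrt{8m}\,(\hat d-d_n)\big)\Rightarrow(\xi_d,\mathcal N),$$

*where $\mathcal N$ is standard normal and independent of $\xi_d$.*

In the parametric model, $g=\sigma^2g_\nu$ with $\nu$ in a compact subset of a Euclidean space; $\nu$ may be absent. We assume that:

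- $g_\nu(\lambda)$ is positive, even and periodic in $\lambda$, and jointly $C^1$ for $\nu$ in a neighbourhood of that set;
- at the true value $\nu_0$, the function $1$ and the components of $\nabla_\nu\log g_{\nu_0}$ are linearly independent;
- $g_\nu/g_{\nu_0}$ is constant only if $\nu=\nu_0$.

This covers the usual identifiable Gegenbauer ARMA models. Take $J=\mathbb Z/n\mathbb Z$, and a compact interval $\Theta\subset(0,\pi)$ containing $\Omega$ in its interior. In (2), replace $\sigma^2$ by $\sigma^2g_\nu$ and maximize over $\nu$ too. Then $\hat\omega$ is the exact Gaussian maximum likelihood estimator, with all parameters unknown.

**Theorem 3 (maximum likelihood).** *In this model, conclusions (a) and (b) of Theorem 2 hold whenever $\omega_n\in\Omega$, $d_n\in D$ and $d_n\to d$.*

**Theorem 4 (exact minimax risk).** *Let the innovations be Gaussian, and let $\mathcal F_d\subset\mathcal F$ be the subclass with memory parameter $d$. Then*

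$$\lim_n\ \inf_{T_n}\ \sup_{\mathcal F_d}n^2E(T_n-\omega)^2=\lim_n\ \sup_{\mathcal F_d}n^2E(\bar\omega-\omega)^2=E\zeta_d^2 ,$$

*where the infimum is over all estimators. If $d$ and a positive $C^1$ function $g$ are known, then for $\omega_0$ interior to $\Omega$ we still have*

$$\lim_{A\to\infty}\liminf_n\ \inf_{T_n}\ \sup_{|\omega-\omega_0|\le A/n}n^2E(T_n-\omega)^2=E\zeta_d^2 .$$

**Theorem 5 (no Gaussian limit).** *In the Gaussian model with known $d$ and known positive $C^1$ function $g$, suppose that $n(T_n-\omega)\Rightarrow\mathcal L$ for every $\omega$ in an open subinterval of $\Omega$. Then*

$$P(|\mathcal L|\ge x)\ge\tfrac14e^{-2C_0d^2x}\qquad(x\ge\pi).$$

Thus $\xi_d$ and $\zeta_d$ are not normal, and $E\zeta_d^2\ge cd^{-4}$ as $d\to0$.

The law proposed in [4], expressed for $\omega$, has the form $\mathcal L=Y_0/d$, where $Y_0$ is a Brownian functional not depending on $d$. Taking $x=d^{-2}$ would give $P(|Y_0|\ge1/d)\ge\frac14e^{-2C_0}$. This is false for small $d$, so no estimator has that limit there.

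**The model of [1].** There, a continuous-time Gaussian process has spectral density $h(\lambda)|\lambda^2-s_0^2|^{-2\alpha}$, with $h$ bounded, smooth and positive at $s_0$. Integrate it over consecutive intervals of a fixed length $b<\pi/s_0$. The aliased part of the resulting spectrum is bounded. Hence the sequence belongs to a class $\mathcal F$ with $\omega=bs_0$, $d=\alpha$ and $\beta=2\alpha$. With $T=nb$, Theorem 2 gives $T(\hat\omega/b-s_0)\Rightarrow\xi_\alpha$.

## 3. Covariance estimates

We treat both models together, at first with deterministic $J$. Put $s_n=n\omega_n/2\pi$ and $j_n=\lfloor s_n\rfloor$.

- **Case L (local).** Replace $\tilde\jmath$ by $j_n+k$, with a deterministic offset $|k|\le m/2$. Put $g_\nu\equiv1$.
- **Case P (parametric).** Put $m=n$.

Constants $c,C>0$ do not depend on $n$, the offset, or the process in the class. Inequalities are asserted for large $n$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_{HS}$ for the Hilbert–Schmidt norm, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

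Write the working densities as

$$f_\vartheta=e^\tau g_\nu\,\{(n/m)|2\cos\lambda-2\cos\theta|\}^{-2\delta},\qquad\vartheta=(\theta,\psi),\quad\psi=(\tau,\delta,\nu),$$

and put $\Sigma_\vartheta=\Sigma_J[f_\vartheta]$. In this section $\tau$ is bounded, $\theta$ is within $O(1/n)$ of $\Theta$, and $(\delta,\nu)$ lies in a small neighbourhood of its range.

Use the variable $x=n\lambda/2\pi\in\mathbb R/n\mathbb Z$, and let $\langle x\rangle=1+\operatorname{dist}(x,n\mathbb Z)$. The functions

$$e_j(x)=n^{-1}\sum_{t=0}^{n-1}e^{2\pi it(x-j)/n}$$

are orthonormal in $L^2(dx)$, and $|e_j|+|e_j'|\le C\langle x-j\rangle^{-1}$. The matrix $\Sigma_J[q]$ is the restriction to $J$ of

$$\Sigma[q]_{jk}=\int q\,e_j\bar e_k\,dx .$$

Let $s=n\theta/2\pi$, and let $r(x)$ be the distance from $x$ to $\{\pm s\}$ on the circle. Put

$$\rho=1+r,\qquad\rho_j=\rho(j),\qquad v_j=(m/\rho_j)^{2\delta},\qquad V=\operatorname{diag}(v_j).$$

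Then $f_\vartheta\asymp(m/r)^{2\delta}$ and $|\partial_xf_\vartheta|+|\partial_sf_\vartheta|\le Cf_\vartheta/r$. Also $|J|\asymp m$, and $\rho_j\le Cm$ on $J$.

The first lemma is a weighted inequality of Marcinkiewicz–Zygmund type.

**Lemma 6.** *Uniformly for $\gamma$ in a compact subset of $(-1,1)$,*

$$c\operatorname{diag}(\rho_j^{-\gamma})\le\Sigma[r^{-\gamma}]\le C\operatorname{diag}(\rho_j^{-\gamma}).$$

*Proof.* Let $p=\sum a_je_j$, $\sigma_j=\rho_j^{-\gamma/2}$, $b_j=\sigma_ja_j$ and $\tilde p=\sum b_je_j$. On $I_k=[k-\frac12,k+\frac12]$ we have $\int_{I_k}r^{-\gamma}\le C\sigma_k^2$ and

$$|\sigma_kp|\le|\tilde p|+C\sum_jA_{kj}|b_j|,\qquad A_{kj}=\frac{|\sigma_k/\sigma_j-1|}{\langle k-j\rangle}.$$

For the first term,

$$\sum_k\sup_{I_k}|\tilde p|^2\le C\int(|\tilde p|^2+|\tilde p'|^2)\le C\sum_j|b_j|^2.$$

For the second, use $|\rho_j-\rho_k|\le\langle k-j\rangle$, and distinguish whether $\rho_j/\rho_k\in[\frac12,2]$. This gives

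$$A_{kj}\le C\max(\rho_j,\rho_k)^{|\gamma|/2-1}\min(\rho_j,\rho_k)^{-|\gamma|/2}.$$

Summing this symmetric bound against $\rho_j^{-1/2}$ gives at most $C\rho_k^{-1/2}$, because $|\gamma|<1$. Schur's test gives $\|A\|\le C$, and the upper bound follows.

For the lower bound, let $p_1=\sum\sigma_j^2a_je_j$. By Cauchy–Schwarz and the upper bound for $-\gamma$,

$$\Big(\sum|b_j|^2\Big)^2=\Big|\int p\bar p_1\Big|^2\le\int|p|^2r^{-\gamma}\cdot C\sum|b_j|^2.\qquad\square$$

If $A$ is Hermitian and $-T\le A\le T$, then $\|A\|_{HS}\le\|T\|_{HS}$, as one sees in an eigenbasis of $A$. Fix $\epsilon=(1-2d_+)/4$. Lemma 6 therefore shows that if $q$ is real and $|q|\le b(m/r)^{2\delta}\{(m/r)^\epsilon+(r/m)^\epsilon\}$, then

$$\|V^{-1/2}\Sigma_J[q]V^{-1/2}\|\le Cb\,m^\epsilon,\qquad\|V^{-1/2}\Sigma_J[q]V^{-1/2}\|_{HS}\le Cb\sqrt m. \tag{3}$$

The integrals $\int r^{-2\delta}\rho^{-1}$ and $\int r^{-2\delta}\langle x-k\rangle^{-1}$ are bounded. Since $\rho_k\le\rho(x)+\langle x-k\rangle$, it follows that

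$$\int\frac{r(x)^{-2\delta}}{\rho(x)\langle x-k\rangle}\,dx\le\frac C{\rho_k}. \tag{4}$$

**Lemma 7.** *The matrix $\Sigma_\vartheta$ is $C^1$ in $\vartheta$, and:*

*(a) $cV\le\Sigma_\vartheta\le CV$.*

*(b) $|\partial_s(\Sigma_\vartheta)_{jk}|\le C\sqrt{v_jv_k}\,H_{jk}$, where $H_{jk}=(\rho_j\rho_k)^{\delta-1}+\max(\rho_j,\rho_k)^{-1}\langle j-k\rangle^{-3/4}$.*

*(c) $\|V^{-1/2}(\partial_\psi\Sigma_\vartheta)V^{-1/2}\|_{HS}\le C\sqrt m$.*

*(d) $|\log\{(\Sigma_\vartheta)_{jj}/f_\vartheta(j)\}|\le C\rho_j^{-3/4}$ if $r(j)\ge1$.*

For $T\ge1$, the sum of $H_{jk}^2$ over $\max(\rho_j,\rho_k)\ge T$ is at most $CT^{2\delta-1}$.

*Proof.* Part (a) is Lemma 6, and (c) follows from (3).

For (b), split $f_\vartheta$ using smooth cutoffs of unit width centred at $\pm s$. In the two singular pieces, substitute $x=\pm s+y$ before differentiating. The derivative then falls only on $C^1$ factors and contributes $O(m^{2\delta}/\rho_j\rho_k)$. The remaining piece contributes at most

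$$Cm^{2\delta}\int\frac{\rho(x)^{-1-2\delta}}{\langle x-j\rangle\langle x-k\rangle}\,dx .$$

Suppose $\rho_k\le\rho_j$. Where $\rho(x)\le\rho_j/2$ we have $\langle x-j\rangle\ge\rho_j/2$, so (4) bounds that part of the integral by $C/\rho_j\rho_k$. The rest is at most $C\rho_j^{-1-2\delta}\langle j-k\rangle^{-3/4}$. This proves (b).

For (d), write $(\Sigma_\vartheta)_{jj}-f_\vartheta(j)=\int(f_\vartheta-f_\vartheta(j))|e_j|^2$. The points within distance $r(j)/2$ of $j$ contribute $O(f_\vartheta(j)\rho_j^{-1}\log\rho_j)$, by the bound on $\partial_xf_\vartheta$. The other points contribute $O(f_\vartheta(j)/\rho_j)$. By (a), the ratio in (d) is bounded above and below, so (d) follows. $\square$

## 4. A global bound for the likelihood

The estimators are scale invariant. So we rescale the data to make $f=f_0$ in Case P and $f=f_0\,g/g(\omega_n)$ in Case L. Here $f_0=f_{\vartheta_0}$, $\vartheta_0=(\omega_n,\psi_0)$ and $\psi_0=(0,d_n,\nu_0)$.

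From now on $r,\rho,v,V$ refer to $\vartheta_0$ unless another argument is shown. Write $\Sigma_0=\Sigma_{\vartheta_0}$.

Since $|f-f_0|\le Cf_0(r/n)^\beta$, Lemma 6 with $\gamma=2d_n-\beta$ gives

$$\pm V^{-1/2}\Sigma[f-f_0]V^{-1/2}\le C\operatorname{diag}\big((\rho_j/n)^\beta\big). \tag{5}$$

Restricted to $J$, the left side has Hilbert–Schmidt norm $O(\sqrt m\,(m/n)^\beta)=O(1)$ in Case L. It vanishes in Case P.

Put $y=V^{-1/2}w$ and $\eta=\Sigma_0^{-1/2}w_J$. These are images of $\varepsilon$ under uniformly bounded operators on $\ell^2$. Whittle's inequality [13] states that $\|\varepsilon^\top A\varepsilon-E\varepsilon^\top A\varepsilon\|_p\le C_p\|A\|_{HS}$. Hence, for Hermitian $A$,

$$\|y^*Ay-Ey^*Ay\|_p\le C_p\|A\|_{HS},\qquad\|\eta^*A\eta-\operatorname{tr}A\|_p\le C_p\|A\|_{HS}. \tag{6}$$

The second bound also uses $\|E\eta\eta^*-I\|_{HS}\le C$, which follows from (5).

Introduce local coordinates $z=(u,h)$ by $u=n(\theta-\omega_n)$ and $h=\sqrt m(\psi-\psi_0)$. Put

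$$N(z)=1+|u|+|h|^2,\qquad B=\Sigma_0^{1/2}\Sigma_\vartheta^{-1}\Sigma_0^{1/2},\qquad\varphi(b)=b-1-\log b .$$

Then

$$\Lambda_n(z):=\ell(f_\vartheta)-\ell(f_0)=-K(z)-\tfrac12M(z),$$

where

$$K=\tfrac12\operatorname{tr}\varphi(B),\qquad M=\eta^*(B-I)\eta-\operatorname{tr}(B-I).$$

Fix $\bar\tau\ge1$, and let $\mathcal Z$ be the set of admissible $z$ with $|\tau|\le\bar\tau$. Fix $\kappa\in(2d_+,1)$.

**Lemma 8.** *On $\mathcal Z$ we have $N\le C(1+K)$. Within any bounded distance of $\mathcal Z$ we have $\|B\|+\|\partial_zB\|_{HS}\le CN^\kappa$.*

*Proof.* By Lemma 7(a),

$$\|B\|\le C\max_{j\in J}\Big(\frac{\rho_j(\theta)}{\rho_j}\Big)^{2d_n}\Big(\frac m{\rho_j(\theta)}\Big)^{2(d_n-\delta)} .$$

If $|\delta-d_n|\le1/\log m$, this is at most $C(1+|u|)^{2d_n}$. Otherwise it is at most $Cm^{2d_n}$, while $N\ge m/\log^2m$. So $\|B\|\le CN^\kappa$. By Lemma 7(a)–(c),

$$\|\partial_zB\|_{HS}\le\|B\|\,\|\Sigma_\vartheta^{-1/2}(\partial_z\Sigma_\vartheta)\Sigma_\vartheta^{-1/2}\|_{HS}\le C\|B\|.$$

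To bound $K$ below, put $S=\Sigma_0+\Sigma_\vartheta$. We have $\varphi(b)\ge c(b-1)^2/(b+1)^2$, and $S\le C\operatorname{diag}(S_{jj})$ by Lemma 7(a). Therefore

$$K\ge c\|S^{-1/2}(\Sigma_0-\Sigma_\vartheta)S^{-1/2}\|_{HS}^2\ge c\sum_{j\in J}\Big(\frac{(\Sigma_0-\Sigma_\vartheta)_{jj}}{S_{jj}}\Big)^2 .$$

Remove from $J$ the at most eight points at distance less than $1$ from $\pm s$ or $\pm s_n$. On the remaining set $J'$, define the pseudometric $\Delta$ by

$$\Delta(q,q')^2=\sum_{j\in J'}\min\big(1,|\log q(j)-\log q'(j)|\big)^2 .$$

Lemma 7(d) gives $\Delta(f_\vartheta,f_0)^2\le C(1+K)$. By the triangle inequality, the following three bounds finish the proof.

(i) $\Delta(f_\vartheta,f_0)^2\ge c|u|-C$.

Suppose $s>s_n$; the other case is symmetric. Let $l=\min(s-s_n,c_1m)$ with $c_1$ small, so that $l\ge c|u|$. On $(s_n,s_n+l)$, the function $F=\log(f_\vartheta/f_0)$ satisfies

$$F'(x)=\frac{2d_n}{x-s_n}+\frac{2\delta}{s-x}+O(1/n)\ge\frac{d_n}l .$$

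Hence $|F|\ge d_n/6$ on one of the two outer thirds of this interval.

(ii) $\Delta(f_{\theta,\psi},f_{\omega_n,\psi})^2\le C(1+|u|)$.

Indeed, the logarithm of the ratio is $O(|u|/r(j))$ when $r(j)\ge2|s-s_n|$, and only $O(1+|u|)$ other indices remain.

(iii) $\Delta(f_{\omega_n,\psi},f_0)^2\ge c|h|^2$.

Suppose the ratio $\Delta^2/|h|^2$ tends to zero along a sequence. Pass to a subsequence along which $\omega_n$, $\psi$ and $(\psi-\psi_0)/|\psi-\psi_0|$ converge. Consider

$$t\mapsto|\psi-\psi_0|^{-1}\log(f_{\omega_n,\psi}/f_0)(s_n+mt),$$

on $|t|\le\frac14$ in Case L and on $\mathbb R/\mathbb Z$ in Case P. These functions converge locally uniformly away from the poles.

If the limiting direction has a nonzero $\delta$-component, the limit function is unbounded. If it does not, but has a nonzero $\nu$-component, the limit is nonconstant by the assumptions on $g_\nu$. In the remaining case the limit is $\pm1$. Thus the limit is bounded away from zero on some interval. This gives $\Delta^2\ge cm|\psi-\psi_0|^2$, a contradiction. $\square$

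**Proposition 9.** *(a) There are random variables $W_n\ge0$, bounded in every $L^p$, such that*

$$\Lambda_n(u,h)\le W_n-c(|u|+|h|^2)\quad\text{on }\mathcal Z. \tag{7}$$

*(b) If $\bar\tau$ is large enough, then with probability $1-O(m^{-p})$ for every $p$, the maximizing $\tau$ lies in $[-\bar\tau,\bar\tau]$ for all admissible $(\theta,\delta,\nu)$.*

*Proof.* (a) Consider the unit cubes $Q$ of the integer grid that meet $\mathcal Z$. Let $z_Q$ minimize $K$ on $Q\cap\mathcal Z$, and put $K_Q=K(z_Q)$. Since $(b-1)^2\le2\max(1,b)\varphi(b)$, Lemma 8 gives $\|B-I\|_{HS}^2\le CN^\kappa K$.

For $p>\dim z$, Morrey's inequality bounds the oscillation of $M$ on $Q$ by $C(\int_Q|\nabla M|^p)^{1/p}$. By (6) and Lemma 8,

$$\big\|\sup_Q|M|\big\|_p\le C_p\big(\|B(z_Q)-I\|_{HS}+N(z_Q)^\kappa\big)\le C_p(1+K_Q)^{(1+\kappa)/2}. \tag{8}$$

Let $W=\sup_{\mathcal Z}(|M|-K)_+$. For $p\ge q$ and $x\ge0$ we have $(x-K)_+^q\le(1+x)^p(1+K)^{q-p}$. So, for $p$ large,

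$$EW^q\le C\sum_Q(1+K_Q)^{q-p(1-\kappa)/2}\le C\sum_QN(z_Q)^{q-p(1-\kappa)/2}\le C .$$

Finally, $\Lambda_n\le(W-K)/2$ and $K\ge cN-1$.

(b) The maximizing $\tau$ is $\log(\eta^*B\eta/|J|)$, with $B$ evaluated at $\tau=0$. For $|\tau|\le1$, Lemma 7(a) gives

$$\operatorname{tr}B\asymp\sum_{j\in J}v_j/v_j(\vartheta)\asymp m.$$

Indeed, both weights are bounded below, $\sum_Jv_j\le Cm$, and $v_j(\vartheta)\le C$ for at least half of the indices.

Hence $\|B-I\|_{HS}^2\le\|B\|\operatorname{tr}B+|J|\le Cm^{1+\kappa}$. Apply the first inequality in (8) with $\bar\tau=1$. There are polynomially many cubes, so for any fixed $c'>0$,

$$\sup_{|\tau|\le1}|M|+\big|\eta^*\eta-|J|\big|\le c'm$$

with probability $1-O(m^{-p})$ for every $p$. Since $\eta^*B\eta=\operatorname{tr}B+M+\eta^*\eta-|J|$, the claim follows. $\square$

## 5. The local limit

Let $e(x)=\int_0^1e^{2\pi itx}dt$. The coefficients $Y_j=\int_0^1e^{-2\pi ijt}dY(t)$, $j\in\mathbb Z$, determine the path $Y$. By the spectral representation of fractional Brownian motion, under $P_u$ they are circular complex Gaussian with covariance proportional to

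$$\Gamma_{jk}(u)=\int_{\mathbb R}|x-u/2\pi|^{-2d}\,e(x-j)\,\overline{e(x-k)}\,dx .$$

The modulation $Y\mapsto\int_0^\cdot e^{iat}dY(t)$ is defined pathwise by integration by parts. It is a bijection taking each $P_u$ to $P_{u+a}$.

**Proposition 10.** *The laws $P_u$ are equivalent, and $\log Z$ has a continuous version. The processes $\Lambda_n$ are tight for locally uniform convergence, and in that topology*

$$\Lambda_n(u,h)-\Lambda_n(0,h)\Rightarrow\log Z(u).$$

*In Case L the convergence holds jointly for finitely many fixed offsets, with the same $Z$.*

*Proof.* **Tightness.** For $z$ in a compact set, $v_j(\vartheta)\asymp v_j$ on $J$. So $\|B\|$, $\|B^{-1}\|$, $\|\partial_zB\|_{HS}$ and $\|B-I\|_{HS}$ are bounded. Hence $\partial_zK=\frac12\operatorname{tr}\{(I-B^{-1})\partial_zB\}$ is bounded, and so is $\|\partial_zM\|_p$. Morrey's inequality gives tightness.

It remains to identify the finite-dimensional limits. Passing to subsequences, assume $\omega_n\to\omega$ and $s_n-j_n\to a$.

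**Convergence of operators.** Label the index $\pm(j_n+j)$ by $(\pm,j)$, according to its half of the circle. Extend

$$R_n(z)=V^{-1/2}\Sigma_\vartheta V^{-1/2}$$

by the identity to $\ell^2(\mathbb Z)\oplus\ell^2(\mathbb Z)$. For fixed $z$ we have $cI\le R_n(z)\le CI$.

Substitute $x=s+y$ and use dominated convergence. The entries of the $(+,+)$ block converge to

$$R(u)_{jk}=c_*(1+|j-a|)^d(1+|k-a|)^d\,\Gamma_{jk}(2\pi a+u),\qquad c_*=g_{\nu_0}(\omega)(4\pi\sin\omega)^{-2d}.$$

The opposite half of the circle contributes $o(1)$, since $e_{j_n+j}=O(1/n)$ there. For the same reason the $(+,-)$ entries tend to zero. The $(-,-)$ entries converge to $\overline{R(u)_{jk}}$. These limits depend neither on $h$ nor on the offset.

By (4), the entries of any fixed column are $O(\rho_j^{\delta-1})$, so the columns converge in $\ell^2$. Thus $R_n(z)\to R(u)\oplus\overline{R(u)}$ strongly. The inverses converge strongly too, because they are uniformly bounded.

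By Lemma 7(b) and the tail bound for $H$, the difference $R_n(u,h)-R_n(0,h)$ converges in Hilbert–Schmidt norm. So does

$$A_n:=R_n(u,h)^{-1}-R_n(0,h)^{-1}=-R_n(u,h)^{-1}\{R_n(u,h)-R_n(0,h)\}R_n(0,h)^{-1}.$$

Its limit is $A\oplus\bar A$, where $A=R(u)^{-1}-R(0)^{-1}$. Lemma 7(b) also shows that $R(u)-R(0)$ is locally Lipschitz in $u$ for this norm.

**Convergence of the likelihood.** Let $\det_2$ denote the Carleman determinant, which is continuous in Hilbert–Schmidt norm [12]. We have

$$\Lambda_n(u,h)-\Lambda_n(0,h)=-\tfrac12(y^*A_ny-Ey^*A_ny)-\tfrac12\operatorname{tr}(A_nE_n)+\tfrac12\log\det{}_2\big(I+A_nR_n(0,h)\big),$$

where $E_n=Eyy^*-R_n(0,h)$ on $J$ and $E_n=0$ elsewhere. By (5) and Lemma 7(c), $E_n$ is bounded in Hilbert–Schmidt norm. Its entries tend to zero, so $\operatorname{tr}(A_nE_n)\to0$.

For any $j$, each coefficient of $y_j$ as a linear form in $\varepsilon$ has modulus at most

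$$(nv_j)^{-1/2}\int\sqrt f\,|e_j|\,dx\le Cn^{-1/2}\log n. \tag{9}$$

By Lindeberg's theorem, the $y_{(+,j)}$ converge in finite-dimensional distributions to a circular Gaussian sequence $\mathsf y$ with covariance $R(0)$. Circularity follows from $y_{(-,j)}=\bar y_{(+,j)}$ and the vanishing of the $(+,-)$ entries.

By (6), truncating $A_n$ to finitely many coordinates changes the centred quadratic form by arbitrarily little in $L^2$, uniformly for large $n$. Hence, jointly in $u$, $h$ and the offset, the limit is

$$-:\!\mathsf y^*A\,\mathsf y\!:+\log\det{}_2\big(I+AR(0)\big), \tag{10}$$

where the colons denote the $L^2$ limit of the centred finite forms.

**Identification.** The operators $R(u)$ are boundedly invertible and have Hilbert–Schmidt differences. By the Feldman–Hájek theorem and its density formula [15, §6.4], the corresponding Gaussian laws are equivalent and (10) is their log-likelihood ratio.

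Thus (10) is $\log(dP_{2\pi a+u}/dP_{2\pi a})$ under $P_{2\pi a}$. By modulation, it has the finite-dimensional laws of $\log Z$ under $P_0$, whatever $a$ is. Tightness supplies the continuous version. $\square$

## 6. Proof of Proposition 1

**(a)** Exponential decay follows from (7) with $h=0$ and Proposition 10.

For uniqueness, take $a=0$ and represent (10) as

$$\log Z(u)=-:\!\eta^*T_u\eta\!:+\log\det{}_2(I+T_u),\qquad T_u=R(0)^{1/2}R(u)^{-1}R(0)^{1/2}-I ,$$

where the $\eta_j$ are now independent standard complex Gaussians. The map $u\mapsto T_u$ is locally Lipschitz in Hilbert–Schmidt norm. So the Gaussian processes $G_j(u)=(T_u\eta)_j$ have locally $\frac34$-Hölder versions.

Fix $j$ and an integer $U$, and condition on the coordinates other than $\eta_j$. Then $\log Z(u)$ is a quadratic polynomial in $\eta_j\in\mathbb R^2$. Its coefficients are continuous in $u$, and its gradient is $-2G_j(u)$.

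The maximum over $|u|\le U$ is locally Lipschitz in $\eta_j$, hence differentiable almost everywhere. At a point of differentiability, all maximizers have the same gradient. Therefore, almost surely, any two global maximizers $u,v$ satisfy

$$G_j(u)=G_j(v)\quad\text{for all }j. \tag{11}$$

For $u\ne v$, the matrix $\Gamma(u)-\Gamma(v)$ represents in the Fourier basis a multiple of the kernel

$$|t-t'|^{2d-1}\big(e^{iu(t-t')}-e^{iv(t-t')}\big).$$

This kernel is Hermitian, continuous, nonzero and zero on the diagonal. It is therefore not semidefinite, and has rank at least two. Hence $R(u)-R(v)$ and $T_u-T_v$ also have rank at least two.

Consequently, near each pair $u\neq v$ there are indices $j,k$ such that

$$\big(G_j(u)-G_j(v),\ G_k(u)-G_k(v)\big)\in\mathbb R^4$$

has a uniformly bounded density. We now use Bulinskaya's covering argument. Cover the neighbourhood by $O(t^{-2})$ squares of side $t$. If the Hölder constant is at most $b$, a zero in a square forces a value of size $O(bt^{3/4})$ at its centre. The probability that this happens in some square is $O(b^4t^3t^{-2})$, which tends to $0$ with $t$.

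Countably many such neighbourhoods cover $\{u\ne v\}$. So almost surely (11) forces $u=v$.

**(b)** This is Pitman's invariance argument. Put $p=Z/\int Z$ and $p_a=p(a+\cdot)$. By modulation, $p_a$ under $P_a$ has the law of $p$ under $P_0$. Since $p(a)=Z(a)p_a(-a)$, every bounded measurable $F$ satisfies

$$E\int p(a)F(p_a)\,da=\int E[p(-a)F(p)]\,da=EF(p).$$

For $F(p)=\chi(\int_{-\infty}^0p)$, the left side equals $\int_0^1\chi$.

**(c)** We use Berezin's convexity argument. Let $s=u/2\pi$, so $|s|\ge1$. In the span of the functions $e(\cdot-j)$, $|j|\le k$, choose a basis $(p_i)$ that is orthonormal for the weight $|x|^{-2d}$ and orthogonal for the weight $|x-s|^{-2d}$.

These functions satisfy $p_i(x)=\int p_i(y)\overline{e(y-x)}\,dy$. Bessel's inequality gives

$$\sum_i|p_i(x)|^2\le\int|e(y-x)|^2|y|^{2d}dy\le C(1+|x|^{2d}).$$

The Kullback–Leibler divergence for $(Y_j)_{|j|\le k}$ equals $\sum_i\varphi\big(\int|p_i|^2|x-s|^{-2d}\big)$. By Jensen's inequality it is at most

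$$C\int\varphi\Big(\Big|\frac x{x-s}\Big|^{2d}\Big)(1+|x|^{-2d})\,dx\le C|s|\int\varphi\Big(\Big|\frac t{t-1}\Big|^{2d}\Big)(1+|t|^{-2d})\,dt .$$

Since $\varphi(b)\le\frac12\max(1,b)\log^2b$, the last integral is at most $Cd^2$. All constants here depend only on $d_+$. Let $k\to\infty$. $\square$

## 7. Proofs of the theorems

### 7.1. Deterministic windows and Theorem 3

Fix $\bar\tau$ as in Proposition 9(b). Put

$$Z_n(u)=\sup_{h:(u,h)\in\mathcal Z}e^{\Lambda_n(u,h)},$$

and $Z_n(u)=0$ if $\omega_n+u/n\notin\Theta$. Outside an event of probability $O(m^{-p})$, the profile likelihood $\Pi(\omega_n+u/n)$ is proportional to $Z_n(u)$. For admissible $u$,

$$e^{\Lambda_n(u,0)}\le Z_n(u)\le e^{W_n-c|u|}. \tag{12}$$

By (7) and the tightness of $\Lambda_n(\cdot,0)$, the maximizing $h$ is $O_P(1)$, uniformly for $u$ in a compact set. The admissible set of $h$ does not depend on $u$. So Proposition 10 gives $Z_n/Z_n(0)\Rightarrow Z$ locally uniformly.

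Since $Z_n(0)\ge1$, the bound (12) controls the tails. Proposition 1(a) and the continuous mapping theorem now give

$$n(\hat\omega-\omega_n)\Rightarrow\xi_d,\qquad n(\bar\omega-\omega_n)\Rightarrow\zeta_d,\qquad\frac{\int_{-\infty}^0Z_n}{\int Z_n}\Rightarrow\frac{\int_{-\infty}^0Z}{\int Z}. \tag{13}$$

The last limit and Proposition 1(b) give the coverage probability.

We turn to moments. By (7), the maximizer satisfies $|\hat u|+|\hat h|^2\le W_n/c$. The variable $W_n'=\int_0^1|\Lambda_n(u,0)|\,du$ is bounded in every $L^p$, by the derivative bounds used for tightness. Jensen's inequality gives $\int Z_n\ge e^{-W_n'}$. Thus

$$\frac{Z_n(u)}{\int Z_n}\le e^{W_n+W_n'-c|u|},\qquad\text{and so}\qquad\frac{\int|u|Z_n}{\int Z_n}\le C(1+W_n+W_n').$$

This bounds $n|\bar\omega-\omega_n|$ and, by Markov's inequality, the rescaled quantiles. On the exceptional event, all rescaled errors are $O(m)$. So all their moments are bounded, uniformly in the offset.

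Case P is Theorem 3. $\square$

### 7.2. The random window and Theorem 2(a), (b)

We first show that $\tilde k=\tilde\jmath-j_n$ has bounded moments. Let $1\le l\le\sqrt n$. By Lemma 6 and (5), the sum $\sum_{|j-j_n|\le l}|y_j|^2$ has mean at least $cl$. By (6), its centred $L^p$ norm is $O(\sqrt l)$. Hence

$$\max_{|j-j_n|\le l}|w_j|^2\ge c(m/l)^{2d_n}$$

with probability $1-O(l^{-p/2})$.

Also $\||w_j|^2\|_p\le C_pv_j$ for all $j$. So the probability that some $0<j<n/2$ with $|j-j_n|>l^2$ reaches this level is at most

$$C\sum_{i>l^2}(l/i)^{2d_np}\le Cl^{2-2d_-p}$$

for large $p$. Thus $P(|\tilde k|>l^2)$ decays faster than any power of $l$, uniformly in $n$.

For finitely many fixed offsets, the statistics in (13) converge jointly to the same limit. Their differences therefore tend to zero in probability. Since $\tilde k$ is tight, (13) holds for the random window.

Let $\mathcal E_k$ be any of the rescaled errors at offset $k$, including $\sqrt m(\hat d-d_n)$. If $|\tilde k|>m/2$, then $|\mathcal E_{\tilde k}|\le C|\tilde k|$. Therefore

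$$E|\mathcal E_{\tilde k}|^p\le\sum_{|k|\le m/2}P(\tilde k=k)^{1/2}\|\mathcal E_k\|_{2p}^p+CE|\tilde k|^p\le C .$$

This proves (a), (b) and the first assertion of (c).

### 7.3. The joint limit in Theorem 2(c)

Fix the offset and $h=(h_\tau,h_\delta)$, and work along the subsequence of Section 5. Put

$$b(t)=h_\tau-2h_\delta\log(4\pi t\sin\omega),\qquad\mathsf D=\operatorname{diag}\big(b(\rho_j/m)\big)_{j\in J}.$$

For matrices on $J$, let $\approx$ mean that the difference is $o(\sqrt m)$ in Hilbert–Schmidt norm. We claim that

$$R_n(0,0)\approx c_*I,\qquad\sqrt m\,\{R_n(0,h)-R_n(0,0)\}\approx c_*\mathsf D. \tag{14}$$

The corresponding symbols are $f_0$ and $\sqrt m(f_{\omega_n,\psi}-f_0)$. With $t=r(x)/m$, they equal $c_*t^{-2d_n}+o(1)$ and $c_*t^{-2d_n}b(t)+o(1)$, locally uniformly in $t\in(0,\infty)$. Both are bounded by $Ct^{-2d_n}(t^{\epsilon/2}+t^{-\epsilon/2})$.

Replace each symbol by its main term times a smooth cutoff in $t$, equal to $1$ on $[1/T,T]$ and supported in $[1/(2T),2T]$. By (3), the Hilbert–Schmidt error is at most $(CT^{-\epsilon/2}+o(1))\sqrt m$. The new symbol $\chi$ is bounded and has Lipschitz constant $C_T/m$. By Bessel's inequality,

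$$\|\Sigma_J[\chi]-\operatorname{diag}\chi(j)\|_{HS}^2\le\sum_{j\in J}\int|\chi-\chi(j)|^2|e_j|^2\le C_T .$$

Since $V^{-1}$ is bounded on $J$, letting $n\to\infty$ and then $T\to\infty$ proves (14).

The matrix $\mathsf D$ is the sum of a bounded matrix and one whose Hilbert–Schmidt norm is an arbitrarily small multiple of $\sqrt m$. So (14) implies

$$\sqrt m\,\{R_n(0,h)^{-1}-R_n(0,0)^{-1}\}\approx-\mathsf D/c_*,\qquad\|B-I\|_{HS}^2\to4\int_0^1b^2 .$$

Also $\|B-I\|\to0$ by (3), so $K(0,h)\to\int_0^1b^2$. Under the present bandwidth condition, the Hilbert–Schmidt error in (5) tends to zero on $J$. By (6),

$$\Lambda_n(0,h)=S_n(h)-\int_0^1b^2+o_P(1),\qquad S_n(h)=\frac{y^*\mathsf Dy-Ey^*\mathsf Dy}{2c_*\sqrt m}.$$

The statistic $S_n(h)$ is linear in $h$. A fixed change of offset changes it by $o_P(1)$.

As a quadratic form in $\varepsilon$, it has operator norm $O(m^{-1/2}\log m)$. Its diagonal has $\ell^1$ norm $O(\sqrt m)$ and, by (9), supremum $O(\sqrt m\log^2n/n)$. Since $m=O(n^{2/3})$, the diagonal tends to zero in $\ell^2$ and can be dropped.

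The invariance principle [10] applies to multilinear polynomials in $\varepsilon$ with bounded degree and variance whose maximal influence tends to zero. It states that their limit laws are those obtained with Gaussian $\varepsilon$. Here the influence of $\varepsilon_l$ is the sum of the squared coefficients of the monomials containing it. By the operator norm bound and (9), the principle covers linear combinations of $S_n(h)$ and the real and imaginary parts of finitely many $y_j$. We may thus take $\varepsilon$ Gaussian.

Project the quadratic form off the finitely many directions defining these $y_j$. This changes it by $o_P(1)$, because its operator norm tends to zero, and makes it independent of them. Diagonalization, Lindeberg's theorem and (14) then give $S_n(h)\Rightarrow N(0,2\int_0^1b^2)$.

By the truncation argument of Section 5, this limit is independent of $Z$. Hence, locally uniformly,

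$$\Lambda_n(u,h)\Rightarrow\log Z(u)+h^\top S-\tfrac12h^\top\mathcal Ih,\qquad h^\top\mathcal Ih=2\int_0^1b^2,$$

where $S\sim N(0,\mathcal I)$ is independent of $Z$. By (7), the maximizer converges to $(\xi_d,\mathcal I^{-1}S)$. The logarithm of a uniform variable has variance $1$, so $(\mathcal I^{-1})_{\delta\delta}=1/8$. The random offset is handled as in §7.2. $\square$

### 7.4. Theorem 4

Theorems 2 and 3 give convergence of second moments along arbitrary sequences of parameters. This gives both upper bounds.

For the lower bound, let $d$ and $g$ be known. Give $\omega$ the uniform prior on $\omega_0+[-A,A]/n$. Under the true value $\omega_0+At/n$, with $|t|\le1$, the likelihood ratio process is $e^{\Lambda_n(u,0)}$ in Case P. The rescaled error of the posterior mean is bounded by $2A$. By Proposition 10 it converges in law to

$$\zeta_{A,t}=\int_{-A(1+t)}^{A(1-t)}uZ(u)\,du\Big/\int_{-A(1+t)}^{A(1-t)}Z(u)\,du .$$

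So the rescaled Bayes risk converges to $\frac12\int_{-1}^1E\zeta_{A,t}^2\,dt$. As $A\to\infty$, we have $\zeta_{A,t}\to\zeta_d$ almost surely for $|t|<1$. The maximal risk dominates the Bayes risk, so Fatou's lemma gives the local lower bound.

The choice $g\equiv1$ is a submodel of $\mathcal F_d$, which gives the global lower bound. $\square$

### 7.5. Theorem 5

Let $p_n(\omega)$ be the probability that $n|T_n-\omega|\ge x$ when the true frequency is $\omega$. The events $\{n|T_n-\omega|<x\}$ and $\{n|T_n-\omega-2x/n|<x\}$ are disjoint. By Proposition 10,

$$p_n(\omega)+p_n(\omega+2x/n)\ge E\min\big(1,e^{\Lambda_n(2x,0)}\big)\to E\min\big(1,Z(2x)\big).$$

The Bretagnolle–Huber inequality states that $\int\min(dP,dQ)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$. With Proposition 1(c), it shows that the limit is at least $\frac12e^{-2C_0d^2x}$.

Average over $\omega$ in the given interval. The shift by $2x/n$ changes the average of $p_n$ by $O(1/n)$. By Fatou's lemma, the lower limit of this average is at least $\frac14e^{-2C_0d^2x}$.

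On the other hand, $\limsup_np_n(\omega)\le P(|\mathcal L|\ge x)$ for every $\omega$, by the portmanteau theorem. The reverse Fatou lemma finishes the proof. $\square$
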